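\documentclass{amsproc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\AAA}{{\mathbb A}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\R}{{\mathbb R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Horocycle flows of tight surfaces]
{A short proof that horocycle flows of tight surfaces have no minimal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce Matsumoto's theorem, that the horocycle flow of a tight
hyperbolic surface has no minimal set, from two elementary observations
on $2\times2$ matrices of bounded trace.
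\end{abstract}

\maketitle

\section{Introduction}

By a {\em minimal set} of a flow, or of a group action, we mean a nonempty
closed invariant set which contains no smaller such set. Compactness of
the phase space guarantees that one exists. Without compactness there may
be none, as T. Inaba \cite{I} showed for a flow on an open surface and
M. Kulikov \cite{K} for a horocycle flow. S. Matsumoto \cite{M} then found
a large class of horocycle flows of this kind.

\begin{definition}\label{def}
A purely hyperbolic Fuchsian group $\Gamma$ is {\em tight} if the surface
$\Sigma=\Gamma\backslash\HH$ is noncompact and is the union of compact
subsurfaces $\Sigma_1\subset\Sigma_2\subset\cdots$ whose boundary
components are closed geodesics of length at most a constant $C$.
\end{definition}

The aim of this note is a short proof of his theorem.

\begin{theorem}[Matsumoto]\label{main}
For every tight Fuchsian group $\Gamma$, the horocycle flow on
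$\Gamma\backslash PSL(2,\R)$ has no minimal set.
\end{theorem}

F. Alcalde Cuesta, F. Dal'Bo, M. Mart\'{\i}nez and A. Verjovsky
\cite{ADMV} gave another proof when the injectivity radius is bounded
below, and A. Bellis \cite{B} extended the theorem to a wider class of
surfaces. See also \cite{GL} for further examples, \cite{G} for variable
curvature, and \cite[Section 7]{FLM} for related results in all dimensions.

The proofs in \cite{M,ADMV,B} have two main ingredients. One is the
criterion, going back to G. A. Hedlund \cite{H}, that an orbit is dense
exactly when it is based at a horocyclic limit point. The other is a
return lemma: the closure of a nondense orbit meets its image under some
positive time of the geodesic flow. It is obtained by straightening broken
geodesics in \cite{M}, and by estimating Busemann functions in
\cite{ADMV,B}.

We do without the first ingredient. No orbit is shown to be dense, and
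nothing about the limit set is used. Instead, a nilpotent limit of
elements of $\Gamma$ provides a single orbit, which no minimal set can
contain and some geodesic translate of which every minimal set must
contain. The return lemma is proved for all orbits at once, and comes down
to the fact that a $2\times 2$ matrix of trace at least $3$ has a diagonal
entry at least $3/2$.

Several ideas are borrowed. The use of the linear action, and the step from
the return lemma to the invariance of a minimal set under a dilation,
follow \cite{M}. That the dilates of such a set form a closed set is used
in \cite[Proposition 1]{ADMV}. Reading a return time off a limit of
conjugates of elements of $\Gamma$ is the mechanism of
\cite[Lemma 7.5]{FLM}, and formula (\ref{disp}) below is applied to related
questions in \cite{GS}. The minimization in Lemma \ref{nil} is a variant,
for conjugacy classes, of the classical Dirichlet domain construction of a
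nonhorocyclic point.

Section 2 fixes the notation. Section 3 constructs the special orbit, and
Section 4 proves Theorem \ref{main}. Section 5, on which the proof does
not depend, comments on the hypotheses and recovers the extension of Bellis.

\section{Conventions}

We replace $\Gamma$ by its preimage in $G=SL(2,\R)$ and keep the same
letter. Thus $-I\in\Gamma$, and the horocycle flow is the right action on
$\Gamma\backslash G$ of the upper triangular unipotent group $U$. Since
$U$ is the stabilizer of $e_1=(1,0)^t$, the map $M\mapsto Me_1$ identifies
$G/U$ with
$$\AAA=\R^2\setminus\{0\}.$$
Closed $U$-invariant subsets of $\Gamma\backslash G$ and closed
$\Gamma$-invariant subsets of $\AAA$ both correspond, preserving
inclusions, to closed subsets $F\subset G$ with $\Gamma FU=F$. So we have
to show that the linear action of $\Gamma$ on $\AAA$ has no minimal set.
Closures of $\Gamma$-orbits are taken in $\AAA$.

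We write $\abs{x}$ for the Euclidean norm of a vector, and $\norm{M}^2$
for the sum of the squares of the entries of a matrix. Two standard
formulae are needed (see \cite[Chapters 4 and 7]{Be}). A hyperbolic
element $\gamma\in G$ of translation length $\ell$ has
$\abs{\tr\gamma}=2\cosh(\ell/2)$, and every $M\in G$ satisfies
$\norm{M}^2=2\cosh\dist(i,Mi)$, where $\dist$ is the distance of the upper
half plane $\HH$. Conjugating by ${\rm diag}(y^{1/2},y^{-1/2})$ turns the
second formula into
\begin{equation}\label{disp}
2\cosh\dist(iy,\gamma(iy))=a^2+\frac{b^2}{y^2}+c^2y^2+d^2,
\qquad \gamma=\begin{bmatrix}a&b\\c&d\end{bmatrix}\in G,\quad y>0.
\end{equation}

In Sections 3 and 4 the group $\Gamma$ is tight, and a {\em boundary
geodesic} is a component of some $\partial\Sigma_m$.

\section{A nonhorocyclic direction}

\begin{lemma}\label{nil}
There are a unit vector $q\in\R^2$ and a sequence $\gamma_n\in\Gamma$
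such that

{\rm(1)} $\gamma_nx/\norm{\gamma_n}\to\det(q,x)\,q$ for every $x\in\R^2$, and

{\rm(2)} $\abs{\gamma q}\geq1$ for every $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
Since $\Sigma$ is noncompact, infinitely many of the $\Sigma_m$ are
distinct. A finite family of closed geodesics bounds only finitely many
subsurfaces, so there are infinitely many boundary geodesics. They give
infinitely many conjugacy classes in $\Gamma$ with
$\abs{\tr}\leq2\cosh(C/2)$. Let $\gamma_n$ be an element of least norm in
the $n$-th class. As $\Gamma$ is discrete, such an element exists, and
$\norm{\gamma_n}\to\infty$.

Pass to a subsequence along which $\gamma_n/\norm{\gamma_n}$ converges to
a matrix $N$. Then $\norm{N}=1$ and $\tr N=\det N=0$, and the choice of
$\gamma_n$ gives
\begin{equation}\label{least}
\norm{\gamma N\gamma^{-1}}\geq1\quad\text{for all }\gamma\in\Gamma.
\end{equation}

For $v\in\R^2$, let $N_v$ be the matrix of $x\mapsto\det(v,x)\,v$. We have
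$\norm{N_v}=\abs{v}^2$, and $\gamma N_v\gamma^{-1}=N_{\gamma v}$ for
$\gamma\in G$. Since $N$ is nonzero and nilpotent, its kernel and image
are the same line $\R q$, with $\abs{q}=1$. Hence $N=\pm N_q$, and
replacing every $\gamma_n$ by $-\gamma_n$ if necessary, $N=N_q$. This is
(1). Inequality (\ref{least}) now reads $\abs{\gamma q}^2\geq1$, which
is (2).
\end{proof}

\section{Proof of Theorem \ref{main}}

The return lemma takes the following form.

\begin{lemma}\label{ret}
For every $p\in\AAA$ there is $\mu>1$ with $\mu p\in\overline{\Gamma p}$.
\end{lemma}

We first deduce the theorem from it. Suppose that $X\subset\AAA$ is a
minimal set. Take $p\in X$, and $\mu$ as in Lemma \ref{ret}. Scalars
commute with $\Gamma$, so $\mu X$ is a minimal set too. It meets $X$ at
$\mu p$, and therefore $\mu X=X$. Since also $-X=X$, the
$\Gamma$-invariant cone
$$Y=\{tx\mid t\neq0,\ x\in X\}=\{tx\mid 1\leq t\leq\mu,\ x\in X\}$$
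is closed in $\AAA$, by the compactness of $[1,\mu]$.

The vector $q$ of Lemma \ref{nil} belongs to $Y$. Indeed, if
$\det(q,p)=0$, then $q$ is a multiple of $p$. If not, Lemma \ref{nil}\,(1)
exhibits a nonzero multiple of $q$ as the limit of the points
$\gamma_np/\norm{\gamma_n}$ of $Y$.

Thus $tq\in X$ for some $t\neq0$, and $X=\overline{\Gamma(tq)}$ by
minimality. By Lemma \ref{nil}\,(2), every vector in $X$ has norm at least
$\abs{t}$. But $X$ contains the vectors $\mu^{-k}p$, $k\geq1$, which tend
to $0$. This contradiction proves Theorem \ref{main}.

\begin{proof}[Proof of Lemma \ref{ret}]
The group $G$ is transitive on $\AAA$, and conjugates of $\Gamma$ in $G$
are tight, so we may assume $p=e_1$. We claim that there are
$y_n\to\infty$ and $\gamma_n\in\Gamma$ such that
\begin{equation}\label{loops}
\abs{\tr\gamma_n}\geq3\quad\text{and}\quad
\sup_n\,\dist(iy_n,\gamma_n(iy_n))<\infty .
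\end{equation}

{\em Case 1: there are $y_n\to\infty$ such that each $iy_n$ projects to a
point of a boundary geodesic.} Then $iy_n$ is on the axis of an element of
$\Gamma$ of translation length at most $C$. Let $\gamma_n$ be a power of
it whose translation length is in $[2,C+2]$. Since $2\cosh1>3$, we get
(\ref{loops}).

{\em Case 2: the projection of some ray $\{iy\mid y\geq y_0\}$ meets no
boundary geodesic.} This projection starts in some $\Sigma_m$ and cannot
leave it. Put $y_n=y_0+n$. Since $\Sigma_m$ is compact, there are
$\delta_n\in\Gamma$ such that the points $\delta_n(iy_n)$ stay in a compact
subset of $\HH$. Fix $\gamma\in\Gamma$ with $\abs{\tr\gamma}\geq3$, for
instance a high power of any hyperbolic element. Then
$\gamma_n=\delta_n^{-1}\gamma\delta_n$ satisfies (\ref{loops}). The claim
is proved.

Let $a_n,b_n,c_n,d_n$ be the entries of $\gamma_n$. Condition
(\ref{loops}) is unaffected if we change the sign of $\gamma_n$ or invert
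it, and inversion exchanges $a_n$ and $d_n$. So we may assume
$a_n+d_n\geq3$ and $a_n\geq d_n$, whence $a_n\geq3/2$. By (\ref{disp}) and
(\ref{loops}), the sequences $a_n$ and $c_ny_n$ are bounded. Thus
$c_n\to0$, and along a subsequence $a_n\to\mu\geq3/2$. We conclude that
$\gamma_ne_1=(a_n,c_n)^t\to\mu e_1$.
\end{proof}

\section{Examples and remarks}

\begin{example}
If $\Sigma$ is a closed surface, Lemma \ref{ret} still holds, by Case 2 of
its proof. But the horocycle flow is minimal \cite{H}, and it is Lemma
\ref{nil} that fails. Noncompactness alone does not suffice for Theorem
\ref{main} either: \cite{DFLM} constructs open surfaces with a minimal set
which is neither a single orbit nor the whole nonwandering set.
\end{example}

\begin{remark}
Bellis \cite[Corollary 1.2]{B} replaces tightness by the assumption that
the injectivity radius has finite lower limit along every geodesic ray.
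That is, on every ray of $\HH$ there are points $z_n$ tending to its
endpoint, and elements $\gamma_n\in\Gamma\setminus\{\pm I\}$, with
$\dist(z_n,\gamma_nz_n)$ bounded. Let $\Gamma$ be a purely hyperbolic group
with this property, and let $\Sigma$ be noncompact. We check that both
lemmata, and hence the absence of minimal sets, remain true.

Lemma \ref{nil} needs only infinitely many conjugacy classes of bounded
trace. Take a ray which projects properly to $\Sigma$. The corresponding
$\gamma_n$ have bounded trace. The points which a given hyperbolic element
moves by at most a given amount lie within a bounded distance of its axis,
so they project to a compact set, depending only on the conjugacy class.
Hence the $\gamma_n$ fall into infinitely many classes.

For Lemma \ref{ret}, take $p=e_1$ and $z_n=iy_n$. We can arrange
$a_n+d_n>2$ and $a_n\geq d_n$, so that $a_n>1$ and
$\abs{d_n-1}\leq a_n-1$. As before, $a_n$ is bounded and $c_n\to0$, and we
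are done unless $a_n\to1$. In that case each element of $\Gamma$ occurs
only finitely often in the sequence, so $\abs{b_n}\to\infty$ by
discreteness. From $\abs{b_nc_n}=\abs{a_nd_n-1}\leq a_n^2-1$ we get
$$\varepsilon_n:=\abs{c_n}/(a_n-1)\to0.$$
Fix $n$ with $a_n\leq3/2$, and put $\tau=\tr\gamma_n\in(2,3]$. By the
Cayley--Hamilton theorem, $\gamma_n^k=u_k\gamma_n-u_{k-1}I$ for $k\geq1$,
where the sequence $u_0=0$, $u_1=1$, $u_{k+1}=\tau u_k-u_{k-1}$ increases
to infinity. Hence
$$\gamma_n^ke_1=(x_k,u_kc_n)^t,\qquad
x_k=u_ka_n-u_{k-1}\geq u_k(a_n-1).$$
Putting $x_0=1$, we have $x_{k+1}=\tau x_k-x_{k-1}\leq3x_k$ for $k\geq1$.
Since $x_1<2$ and $x_k\to\infty$, some $x_k$ lies in $[2,6]$, and for this
$k$ we have $\abs{u_kc_n}\leq6\varepsilon_n$. Letting $n\to\infty$, we find
$\mu\in[2,6]$ with $\mu e_1\in\overline{\Gamma e_1}$.
\end{remark}

\end{document}
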